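\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\APX}{\mathsf{APX}}
\newcommand{\GP}{\textsc{Maximum General Position Subset}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\opt}{opt}
\allowdisplaybreaks

\title{On the complexity of approximating largest subsets in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

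\begin{abstract}
A set of points in the plane is in general position if no three of them lie on a line. Finding a largest such subset of $n$ given points is known to be $\APX$-hard, while the best known approximation ratio is $O(\sqrt n)$. In this paper we show that, unless $\NP\subseteq\BPP$, the problem has no constant-factor approximation algorithm, and indeed none with ratio $2^{(\log n)^{1-\eps}}$, even when no four points are collinear. The excluded ratio rises to $n^{1/(\log\log n)^{O(1)}}$ under a slightly stronger assumption, and to a fixed power of $n$ if the Sliding Scale Conjecture holds.
\end{abstract}
\maketitle

\section{Introduction}

Geometric algorithms often assume that their input is in \emph{general position}, meaning that no three points are collinear. Given a set of $n$ points which lacks this property, one would like to retain as many of the points as possible. A greedy algorithm of Cao~\cite{cao} comes within a factor $O(\sqrt n)$ of the optimum. Froese, Kanj, Nichterlein and Niedermeier~\cite{froese} proved that the problem is $\APX$-hard, and drew attention to the large gap between these two results. As far as we know, neither bound has since been improved for general inputs. In particular, it has remained open whether some constant ratio can be achieved.

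In this paper we answer this question in the negative. We prove that, unless $\NP\subseteq\BPP$, no polynomial-time algorithm achieves the ratio $2^{(\log n)^{1-\eps}}$ for any fixed $\eps>0$; this excludes every constant and every polylogarithmic ratio. If $\NP$ has no randomised algorithms with running time $n^{(\log\log n)^{O(1)}}$, then we can exclude the almost polynomial ratio $n^{1/(\log\log n)^{C}}$ for some constant $C$. Under the Sliding Scale Conjecture we obtain hardness within a factor $n^c$ (see Theorem~\ref{main} for all three statements). These results hold for point sets with no four points on a line. They come from a single randomised reduction, which turns a constraint satisfaction problem of arity $q$ into a point set and preserves the gap up to a factor $O(q^q)$.

Our starting point is the method used by Meeks and Treglown~\cite{mt} for solution-free sets of integers. They store a hypergraph in the digits of integers written in a large base, so that the solutions to a given linear equation correspond exactly to the edges. In Section~\ref{sec:encode} we apply this idea to the determinant equation which expresses collinearity. The structure that we encode has to be different, however. The reductions in \cite{froese} and \cite{mt} create one element for each edge, and some optimal solution contains all of these elements, which limits the gap to a constant. We encode a product of lattice boxes instead, so that each point lies in $q$ boxes and every collinear triple lies within one box. Inside a box we find many classes of points such that each class spans few collinear triples, whereas any two dense subsets of different classes span many (see Section~\ref{sec:classes}). After random sampling, a set in general position must therefore almost entirely commit to one class in each box, and we read this choice as the value of a variable. The variables are assigned to the boxes at random, and in Section~\ref{sec:rules} we show that a solution gains little from knowing the whole of this random assignment. The reduction itself is given in Section~\ref{sec:approx}.

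Before this, we survey earlier work in Section~\ref{sec:background}, state the hardness results from which we reduce in Section~\ref{sec:complexity}, and collect three standard inequalities in Section~\ref{sec:tools}.

\subsection{Background on points in general position}\label{sec:background}

For a finite set $P\subseteq\mathbb R^2$, let $\opt(P)$ denote the size of a largest subset of $P$ in general position.

\subsubsection{Extremal questions}
Erd\H{o}s asked how small $\opt(P)$ can be when $P$ consists of $n$ points, no four of them collinear. F\"uredi~\cite{furedi} showed that the answer is $\Omega(\sqrt{n\log n})$ and $o(n)$, and Payne and Wood~\cite{pw} gave lower bounds for sets with more points on a line. Balogh and Solymosi~\cite{bsol} obtained the upper bound $n^{5/6+o(1)}$. They took a random subset of a three-dimensional grid, analysed it with the container method of Balogh, Morris and Samotij~\cite{bms} and Saxton and Thomason~\cite{st}, and projected it to the plane. We borrow this combination of sampling and containers from their work.

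Quadrics modulo a prime are a classical source of sets in general position. For example, P\'or and Wood~\cite{porwood} used the paraboloid $z=x^2+y^2$ to place many points in a three-dimensional grid with no three on a line; our classes are built from the same paraboloid. Recently Roche-Newton~\cite{rn} constructed subsets of $[n]^3$ of density $\rho$ with only $O(\rho^4n^6)$ collinear triples. Lemma~\ref{few} below exhibits the same saving in six dimensions.

\subsubsection{Algorithmic questions}
The ratio of Cao's algorithm is in fact $O(\sqrt{\opt(P)})$. Rudi~\cite{rudi} gave a guarantee in terms of the number of collinear pairs, and Dumitrescu~\cite{dum} obtained better ratios for several special classes of input. The hardness proof of Froese et al.~\cite{froese} is a reduction from \textsc{Independent Set} in graphs of maximum degree three, and it also applies when no four points are collinear. Meeks and Treglown~\cite{mt} adapted that argument to sum-free and progression-free subsets, and Edwards and Noble~\cite{en} extended their results to further equations. Eppstein's book~\cite{epp} discusses many related problems.

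\subsection{Computational complexity}\label{sec:complexity}

Let $q\geq2$, and write $[L]:=\{1,\dots,L\}$. A \emph{$q$-CSP instance} $\Psi$ consists of a set $V$ of variables, an alphabet $[L]$ and a non-empty list of constraints. A constraint $t$ specifies a tuple $(v_1(t),\dots,v_q(t))$ of distinct variables and a set of tuples in $[L]^q$ which it \emph{accepts}. We write $\val(\Psi)$ for the largest proportion of the constraints satisfied by an assignment $V\to[L]$, and $\size(\Psi)$ for the maximum of $q$, $|V|$, $L$ and the number of constraints.

A probabilistically checkable proof gives such an instance, with one constraint for each random string. (Repeated queries can be merged, and constraints padded with dummy variables.) In this language, the results of Dinur, Fischer, Kindler, Raz and Safra~\cite{dfkrs} and of Dinur, Harsha and Kindler~\cite{dhk} give parts (a) and (b), respectively, of the next theorem.

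\begin{thm}[\cite{dfkrs,dhk}]\label{pcp}
From a \textsc{3-Sat} formula of length $n$ one can compute, in time $n^{O(q)}$, a $q$-CSP instance $\Psi$ with $\size(\Psi)=n^{O(1)}$ such that $\val(\Psi)=1$ if the formula is satisfiable and $\val(\Psi)\leq s$ otherwise. Here we may take either
\begin{itemize}
\item[(a)] $s=2^{-(\log n)^{1-\eps}}$ for any fixed $0<\eps<1$, with $q$ depending only on $\eps$; or
\item[(b)] $s=n^{-\Omega(1)}$ and $q\leq(\log\log n)^{O(1)}$.
\end{itemize}
\end{thm}

The \emph{Sliding Scale Conjecture} of Bellare, Goldwasser, Lund and Russell~\cite{bglr} would allow $s=1/n$ with $q$ constant. Our reduction is randomised, so our basic assumption is $\NP\not\subseteq\BPP$ in place of $\mathsf P\neq\NP$.

\subsection{Notation and tools}\label{sec:tools}

Until Section~\ref{sec:hard}, all implied constants are absolute. We write $e(x):=\exp(2\pi ix)$. For $g\in\ell^2(\Z^k)$ we put $\widehat g(\theta):=\sum_u g(u)e(\theta\cdot u)$, and norms of $\widehat g$ are taken on $(\mathbb R/\Z)^k$.

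If vectors $\chi_1,\dots,\chi_k$ in an inner product space satisfy $\sum_j|\langle\chi_i,\chi_j\rangle|\leq\Lambda$ for every $i$, then their Gram matrix has norm at most $\Lambda$. Hence every vector $g$ satisfies
\begin{equation}\label{bessel}
\sum_i|\langle g,\chi_i\rangle|^2\leq\Lambda\|g\|^2.
\end{equation}
We use the Chernoff bound in the following form: if $X$ is a sum of independent indicator variables, then
\begin{equation}\label{chernoff}
\Prob[X\geq k]\leq2^{-k}\qquad\text{whenever }k\geq6\,\Ex X.
\end{equation}
Finally, suppose that $X$ is a function of $k$ independent random variables, and that changing any one of them changes $X$ by at most $c$. Then McDiarmid's inequality gives
\begin{equation}\label{mcd}
\Prob[X\geq\Ex X+\eta]\leq\exp\left(-2\eta^2/(kc^2)\right).
\end{equation}

\section{Prescribing collinear triples}\label{sec:encode}

In this section we describe the configuration from which all our point sets will be drawn. Let $q,H\geq2$ be integers and let
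$$B:=\{0,\dots,H-1\}^6.$$
We call an element $x=(x_1,\dots,x_q)$ of $B^q$ a \emph{cell}, and we call $x_1,\dots,x_q$ its \emph{blocks}. A \emph{fibre in direction $j$} is a set of cells obtained by fixing every block except the $j$th; we identify it with $B$ by means of that block. Each direction has $f:=|B|^{q-1}$ fibres, and two distinct fibres share at most one cell. The fibre through $x$ in direction $j$ is denoted by $W_j(x)$.

The next lemma uses the digit encoding of \cite[Lemma 1]{mt}, after a quadratic substitution modelled on the Segre embedding.

\begin{lemma}\label{encode}
There is an injection $\phi:B^q\to\Z^2$, which can be evaluated in time polynomial in $q$ and $\log H$, with the following property. Three distinct cells have collinear images if and only if they lie in a common fibre and are collinear as points of $B\subseteq\mathbb R^6$.
\end{lemma}
\begin{proof}
Let $\psi(x)=(\psi_0(x),\dots,\psi_{k-1}(x))$ list the $6q$ coordinates of $x$, followed by all products of two coordinates from different blocks. So $k\leq36q^2$, and all entries lie in $[0,H^2)$. Set $X:=2H^4$ and define
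$$\phi(x):=\Bigl(\sum_{i=0}^{k-1}\psi_i(x)X^i,\ \sum_{i=0}^{k-1}\psi_i(x)X^{ki}\Bigr).$$
A sum $\sum_ic_iX^i$ with integer coefficients satisfying $|c_i|<X$ vanishes only if every $c_i$ does, since the first non-zero coefficient would be divisible by $X$. In particular, $\phi$ is injective.

Let $x,y,z$ be distinct cells, and put $u:=\psi(y)-\psi(x)$ and $u':=\psi(z)-\psi(x)$. Then
$$\det\bigl(\phi(y)-\phi(x),\,\phi(z)-\phi(x)\bigr)=\sum_{0\leq i,l<k}(u_iu'_l-u'_iu_l)X^{i+kl}.$$
The exponents are distinct, and the coefficients have absolute value less than $X$. So the determinant vanishes exactly when $u$ and $u'$ are parallel, that is, when $u'=\lambda u$ for some $\lambda\notin\{0,1\}$.

Write $d:=y-x\in\Z^{6q}$. In its first $6q$ entries, the equation $u'=\lambda u$ says that $z=x+\lambda d$. Given this, its entry for the product of coordinates $r$ and $r'$ says that $(\lambda^2-\lambda)d_rd_{r'}=0$. These conditions all hold precisely when $d$ is supported on a single block.
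\end{proof}

Note that four cells with collinear images must also lie in a common fibre, since two cells lie in at most one.

\section{Collinear triples in lifted paraboloids}\label{sec:classes}

In this section we work inside a single box $B$. We define the classes and count the triples inside one class in Section~\ref{sec:one}. After some Fourier analysis in Section~\ref{sec:split}, we count the triples which meet two classes in Section~\ref{sec:two}. The consequence needed for the reduction is derived in Section~\ref{sec:cont}.

Throughout, $D$ is an integer larger than a suitable absolute constant, $p$ is a prime, and
\begin{equation}\label{params}
R:=D^{22},\qquad p\geq R^{250},\qquad p\equiv3\pmod4,\qquad p\mid H,\qquad p^2\leq H\leq p^D.
\end{equation}

\subsection{Triples inside one class}\label{sec:one}

Let $Q:=\{(r_1,r_2,r_1^2+r_2^2):r_1,r_2\in\F_p\}$. The following standard properties of $Q$ are shared by its translates.

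\begin{fact}\label{quadric}
No line in $\F_p^3$ contains three points of $Q$. Moreover, $|\sum_{r\in Q}e(\xi\cdot r/p)|\leq p$ for every non-zero $\xi\in\F_p^3$.
\end{fact}
\begin{proof}
On a line with direction $d\neq0$, the equation of $Q$ becomes a polynomial of degree at most two, with quadratic coefficient $d_1^2+d_2^2$. As $-1$ is not a square, this coefficient vanishes only if $d_1=d_2=0$, and then the linear coefficient is non-zero. The exponential sum is zero if $\xi_3=0$, and otherwise is a product of two Gauss sums of modulus $\sqrt p$.
\end{proof}

For $c\in[D]$, define the homomorphism $\pi_c:\Z^3\times\Z^3\to\F_p^3$ by $\pi_c(z,z'):=z+cz'\bmod p$. For $w\in\F_p^3$, the corresponding \emph{class} is
$$K_c(w):=\{x\in B:\pi_c(x)\in Q+w\}.$$
Since $p$ divides $H$, the map $\pi_c$ takes every value equally often on $B$. Hence every class has size
$$m:=H^6/p.$$
A random subset of $B$ of this size would contain about $H^{12}/p^3$ collinear triples. A class contains far fewer.

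\begin{lemma}\label{few}
The box $B$ contains $O(H^{12})$ collinear quadruples, and each class contains $O(H^{12}/p^4)$ collinear triples.
\end{lemma}
\begin{proof}
The two extreme points of a collinear subset of $B$ can be written as $x$ and $x+kd$, where $1\leq k<H$ and $d\in\Z^6$ is primitive. The other points have the form $x+id$ with $0<i<k$. Given $k$, there are at most $(3H/k)^6$ choices for $d$. So the number of quadruples is at most $H^6\sum_kk^2(3H/k)^6=O(H^{12})$.

Similarly, $K_c(w)$ contains at most $m\sum_{k\geq p}k(3H/k)^6=O(H^{12}/p^5)$ triples with $k\geq p$. If $k<p$, then $0,i,k$ are distinct modulo $p$, so Fact~\ref{quadric} forces $\pi_c(d)=0$. The last three coordinates of $d$ then determine the first three modulo $p$. As $kp\leq H$, this leaves at most $(3H/k)^6p^{-3}$ choices for $d$. These triples therefore number at most $mp^{-3}\sum_kk(3H/k)^6=O(H^{12}/p^4)$.
\end{proof}

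\subsection{A decomposition}\label{sec:split}

Fix $w\in\F_p^3$ for the rest of Section~\ref{sec:classes}, and set
$$M:=2DH,\qquad I:=\{0,\dots,M-1\}^3,\qquad J:=\{u\in I:u\bmod p\in Q+w\},\qquad Y:=|J|=M^3/p.$$
We will split the indicator function of a subset of $J$ into a part with small $\ell^2$ norm and a part with small Fourier transform. The idea of combining such a splitting with a restriction estimate is taken from Green's work on progressions in the primes~\cite{green}. The estimate we need is the bound $R^*(2\to15/4)=O(1)$ of Mockenhaupt and Tao~\cite{mtao}. They proved it for every exponent greater than $18/5$; see also \cite[Theorem 1]{lewko}.

\begin{thm}[\cite{mtao}]\label{restr}
For every prime $p\equiv3\pmod4$ and all complex numbers $(\beta_r)_{r\in Q}$,
$$\sum_{\xi\in\F_p^3}\Bigl|\sum_{r\in Q}\beta_re(\xi\cdot r/p)\Bigr|^{15/4}=O\Bigl(\Bigl(p^2\sum_{r\in Q}|\beta_r|^2\Bigr)^{15/8}\Bigr).$$
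\end{thm}

Replacing $Q$ by $Q+w$ does not change the moduli of the inner sums.

\begin{lemma}\label{split}
Let $g$ be the indicator function of a subset of $J$. Then $g=g'+g''$ for real-valued $g',g''\in\ell^2(\Z^3)$ such that:
\begin{itemize}
\item[(i)] $\|g'\|_2^2\leq2Y/p$;
\item[(ii)] $\|\widehat{g''}\|_\infty\leq R^{-64}Y$;
\item[(iii)] $\|\widehat{g'}\|_4\leq\|\widehat g\|_4=O(YM^{-3/4})$ and $\|\widehat{g''}\|_4=O(R^{-4}YM^{-3/4})$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Theta:=\{\theta:|\widehat g(\theta)|>R^{-64}Y\}$. Define $g'$ by $\widehat{g'}:=\widehat g\,1_\Theta$, and put $g'':=g-g'$. Both functions are real-valued because $\Theta=-\Theta$, and (ii) is immediate.

Each $\theta\in[0,1)^3$ can be written uniquely as $(\zeta+\xi)/p$ with $\zeta\in[0,1)^3$ and $\xi\in\{0,\dots,p-1\}^3$. Integration over $\theta$ then becomes $p^{-3}\int\sum_\xi\,d\zeta$. Regarding $Q+w$ as a subset of $\{0,\dots,p-1\}^3$, we have
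$$\widehat g\Bigl(\frac{\zeta+\xi}p\Bigr)=\sum_{r\in Q+w}\beta_r(\zeta)e(\xi\cdot r/p),\qquad\text{where }\ \beta_r(\zeta):=e(\zeta\cdot r/p)\sum_{k\in\Z^3}g(r+pk)e(\zeta\cdot k).$$
Put $S(\zeta):=p^2\sum_r|\beta_r(\zeta)|^2$. Since $|\beta_r|\leq(M/p)^3$ we have $S\leq Y^2$, and Parseval's identity gives $\int S\leq p^2Y$. By Theorem~\ref{restr},
\begin{equation}\label{fibrewise}
\sum_\xi\Bigl|\widehat g\Bigl(\frac{\zeta+\xi}p\Bigr)\Bigr|^{15/4}=O\bigl(S(\zeta)^{15/8}\bigr)=O\bigl(Y^{7/4}S(\zeta)\bigr).
\end{equation}
Integrating, we get $\int|\widehat g|^{15/4}=O(Y^{11/4}/p)=O(Y^{15/4}/M^3)$. Now $|\widehat g|^4\leq Y^{1/4}|\widehat g|^{15/4}$ and $|\widehat{g''}|^4\leq R^{-16}Y^{1/4}|\widehat g|^{15/4}$, so (iii) follows.

To prove (i), fix $\zeta$. The right-hand side of \eqref{fibrewise} is $O(Y^{15/4})$, so the number of $\xi$ with $(\zeta+\xi)/p\in\Theta$ is $O(R^{240})$, which is at most $p$. Consider the corresponding characters as vectors in $\ell^2(Q+w)$. They have squared norm $p^2$, and by Fact~\ref{quadric} their pairwise inner products have modulus at most $p$. So \eqref{bessel} applies with $\Lambda=2p^2$, and gives $\sum_\xi|\widehat{g'}((\zeta+\xi)/p)|^2\leq2S(\zeta)$. Integrating again yields $\|g'\|_2^2\leq2Y/p$.
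\end{proof}

\subsection{Triples meeting two classes}\label{sec:two}

Let $\cA$ be the set of primes in $(R,2R]$, and define
$$T:=|\cA|,\qquad\delta:=\frac1{64D^7},\qquad\cD:=\{d\in\Z^3:\|d\|_\infty\leq M/R\},\qquad U:=\frac{M^6}{R^3}.$$
Note that $T\leq R$ and $|\cD|\leq27M^3/R^3$. By the prime number theorem, $\delta^3T\to\infty$ as $D\to\infty$.

We will count triples $x$, $x+ad$, $x+bd$ with $a,b\in\cA$. For dense sets, a lower bound follows by completing the square. This fails for subsets of $J$, since the terms with $a=b$ dominate, but Lemma~\ref{split} repairs the argument.

\begin{lemma}\label{square}
Let $h\subseteq I$, let $0\leq\lambda\leq T/p$, and for each $a\in\cA$ let $g_a$ be the indicator function of a subset of $J$. Then, with $a$ and $b$ ranging over $\cA$,
$$\sum_{u\in h}\sum_{d\in\cD}\sum_{a\neq b}g_a(u+ad)g_b(u+bd)\ \geq\ \sum_{u\in h}\sum_{d\in\cD}\Bigl(2\lambda\sum_ag_a(u+ad)-\lambda^2\Bigr)-O(TU/p^2).$$
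\end{lemma}
\begin{proof}
Write $g_a=g_a'+g_a''$ as in Lemma~\ref{split}. For distinct $a,b\in\cA$ and $f_1,f_2\in\ell^2(\Z^3)$, put
$$\Lambda_{ab}(f_1,f_2):=\sum_{u\in h}\sum_{d\in\Z^3}f_1(u+ad)f_2(u+bd)=\int\widehat{1_h}((b-a)\theta)\,\widehat{f_1}(-b\theta)\,\widehat{f_2}(a\theta)\,d\theta.$$
The second equality holds because $a$ and $b$ are coprime, so that the integer solutions of $b(y-u)=a(y'-u)$ are exactly $y=u+ad$, $y'=u+bd$. If $u$ and $u+ad$ both lie in $I$ then $d\in\cD$, so the left-hand side in the lemma equals $\sum_{a\neq b}\Lambda_{ab}(g_a,g_b)$.

Multiplication by a non-zero integer preserves the measure on $(\mathbb R/\Z)^3$. H\"older's inequality therefore gives $|\Lambda_{ab}(f_1,f_2)|\leq M^{3/2}\|\widehat{f_1}\|_4\|\widehat{f_2}\|_4$. By Lemma~\ref{split}(iii),
$$\Lambda_{ab}(g_a,g_b)-\Lambda_{ab}(g'_a,g'_b)=\Lambda_{ab}(g''_a,g_b)+\Lambda_{ab}(g'_a,g''_b)=O(R^{-4}Y^2).$$
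Since $Y^2=R^3U/p^2$ and $T\leq R$, these errors sum to $O(TU/p^2)$. Next,
\begin{equation}\label{expand}
\sum_{a\neq b}\Lambda_{ab}(g'_a,g'_b)=\sum_{u\in h}\sum_{d\in\Z^3}\Bigl(\sum_ag'_a(u+ad)\Bigr)^2-\sum_a\sum_{u\in h}\sum_{d\in\Z^3}g'_a(u+ad)^2.
\end{equation}
For fixed $a$, a point of $\Z^3$ has at most $(2M/R)^3$ representations as $u+ad$ with $u\in I$. So by Lemma~\ref{split}(i), the subtracted term is at most $T(2M/R)^3\cdot2Y/p=16TU/p^2$.

In the first term of \eqref{expand} we discard all $d\notin\cD$ and apply the inequality $z^2\geq2\lambda z-\lambda^2$. This gives the required bound with $g'_a$ in place of $g_a$ on the right-hand side. Finally, Lemma~\ref{split}(ii) and the Cauchy--Schwarz inequality give
$$\Bigl|\sum_{u\in h}\sum_{d\in\cD}g''_a(u+ad)\Bigr|=\Bigl|\int\widehat{g''_a}(\theta)\,\widehat{1_h}(-\theta)\,\widehat{1_{\cD}}(-a\theta)\,d\theta\Bigr|\leq R^{-64}Y\sqrt{|h||\cD|}\leq R^{-61}U/p.$$
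So changing each $g'_a$ back to $g_a$ costs at most $2\lambda T\cdot R^{-61}U/p=O(TU/p^2)$ in total.
\end{proof}

To bound the linear term from below we use the large sieve, relative to the sparse sets $J\times I$ and $I\times J$.

\begin{lemma}\label{sieve}
Suppose that $F\subseteq J\times I$ and $G\subseteq I\times J$ each have size at least $\delta M^6/p$. Let $N_a$ be the number of pairs $(x,y)\in G\times F$ with $x\equiv y\pmod a$. Then
$$\sum_{a\in\cA}N_a\geq\frac{T|F||G|}{128R^6}.$$
\end{lemma}
\begin{proof}
Let $\theta$ range over the vectors $\xi/a$ with $a\in\cA$ and $\xi\in\{0,\dots,a-1\}^6\setminus\{0\}$. These are distinct modulo $\Z^6$, and there are at most $64R^7$ of them. By orthogonality,
\begin{equation}\label{orth}
\sum_{a\in\cA}a^6N_a=T|F||G|+\sum_\theta\widehat{1_G}(\theta)\overline{\widehat{1_F}(\theta)}.
\end{equation}

If $\theta\neq\theta'$, then some coordinate of $\theta-\theta'$ is a non-integer whose denominator is at most $4R^2$ and is coprime to $p$. Partition $J\times I$ into progressions along this coordinate, each with common difference $p$ and length $M/p$. The sum of $e((\theta-\theta')\cdot x)$ over one progression has modulus at most $4R^2$, since complete periods cancel. So we may apply \eqref{bessel} to the characters $e(\theta\cdot x)$ in $\ell^2(J\times I)$ with
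$$\Lambda=\Bigl(1+64R^7\cdot\frac{4R^2p}M\Bigr)\frac{M^6}p\leq\frac{2M^6}p.$$
This gives $\sum_\theta|\widehat{1_F}(\theta)|^2\leq2(M^6/p)^2$, and the same bound holds for $G$. The last sum in \eqref{orth} thus has modulus at most $2(M^6/p)^2\leq T|F||G|/2$, because $\delta^2T\geq4$. As $a^6\leq64R^6$, the lemma follows.
\end{proof}

Call a triple $(x,y,y')$ of points in $\Z^6$ \emph{special} if $x\neq y$ and $b(y-x)=a(y'-x)$ for some $a<b$ in $\cA$. Its points are distinct and collinear, and it determines $a$ and $b$. The next lemma finds about $H^{12}/p^3$ such triples, up to a power of $D$; this should be compared with Lemma~\ref{few}.

\begin{lemma}\label{many}
Let $c,c'\in[D]$ be distinct. If $A\subseteq K_c(w)$ and $A'\subseteq K_{c'}(w)$ each have size at least $m/D$, then $A'\times A\times A$ contains at least $m^2/(R^6p)$ special triples.
\end{lemma}
\begin{proof}
The linear map $(z,z')\mapsto(z+cz',z+c'z')$ is injective and sends $B$ into $I\times I$. A triple is special if and only if its image is. Let $F$ and $G$ be the images of $A$ and $A'$. Then $F\subseteq J\times I$ and $G\subseteq I\times J$, and both have size at least $m/D=\delta M^6/p$.

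Let $\Sigma$ be the number of tuples $(x,d,a,b)\in G\times\cD^2\times\cA\times\cA$ with $a\neq b$ and $x+ad,\,x+bd\in F$. For each $(v,d')\in J\times\cD$, apply Lemma~\ref{square} with
$$h:=\{u:(u,v)\in G\},\qquad g_a(u):=1_F(u,v+ad'),\qquad\lambda:=10^{-5}\delta T/p.$$
There are at most $27U/p$ such pairs $(v,d')$. Adding the resulting inequalities and using Lemma~\ref{sieve}, we obtain
\begin{align*}
\Sigma&\geq2\lambda\sum_aN_a-\lambda^2|G||\cD|^2-O(TU^2/p^3)\\
&\geq\lambda|G|\frac{M^6}{R^6}\Bigl(\frac{\delta T}{64p}-729\lambda\Bigr)-O(TU^2/p^3)\\
&\geq\bigl(10^{-8}\delta^3T-O(1)\bigr)TU^2/p^3\ \geq\ 3U^2/p^3.
\end{align*}
At most $T^2M^6\leq U^2/p^3$ of the tuples have $d=0$. Half of the others have $a<b$, and these give distinct special triples. So there are at least $U^2/p^3\geq m^2/(R^6p)$ special triples.
\end{proof}

\subsection{Containers}\label{sec:cont}

To apply Lemma~\ref{many} to sparse random sets we use a container theorem of Balogh and Samotij. The statement below is the case $s=3$, $\alpha=\beta=\gamma$ of \cite[Theorem 1.6]{bsam}, with the numerical constants merged into one.

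\begin{thm}[\cite{bsam}]\label{container}
There is an absolute constant $C_0$ with the following property. Let $\mathcal H$ be a non-empty $3$-uniform hypergraph on $v$ vertices in which any two vertices lie in at most $\Delta$ edges. Suppose that $\gamma,\kappa\in(0,1)$ and $E\geq v$ satisfy
$$\gamma^2\kappa v\geq C_0,\qquad\gamma\geq C_0\kappa,\qquad\kappa E/v\geq C_0\Delta,\qquad\kappa^2E/v\geq C_0.$$
Then there is a family of at most $\exp\bigl(C_0\gamma^{-1}\log(e/\gamma)\,\kappa\log(e/\kappa)\,v\bigr)$ sets of vertices such that:
\begin{itemize}
\item[(i)] every independent set of $\mathcal H$ is contained in a member of the family;
\item[(ii)] each member $C$ either has size at most $\gamma v$, or has a subset of size at least $(1-\gamma)|C|$ which spans fewer than $E$ edges.
\end{itemize}
\end{thm}

\begin{lemma}\label{choice}
For distinct $c,c'\in[D]$ there is a family $\cX(c,c',w)$ of at most $\exp(p^{9/8}m/H^3)$ subsets of $B$, each of size at most $3m/D$, with the following property. If $A\subseteq K_c(w)$, $A'\subseteq K_{c'}(w)$ and $A\cup A'$ has no collinear triple, then $A$ or $A'$ is contained in a member of $\cX(c,c',w)$.
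\end{lemma}
\begin{proof}
Let the vertex set of $\mathcal H$ consist of disjoint copies of $K_c(w)$ and $K_{c'}(w)$, which we call its two sides. Its edges are the special triples in $K_{c'}(w)\times K_c(w)\times K_c(w)$. Two points of a special triple, their positions and the pair $(a,b)$ determine the third point, so we may take $\Delta=R^2$. Put
$$v:=2m,\qquad E:=\frac{m^2}{R^6p},\qquad\gamma:=\frac1D,\qquad\kappa:=\frac{R^4p}{H^3}.$$
Then $\gamma^2\kappa v=2R^4H^3/D^2$, $\kappa E/v=H^3/(2R^2p)$ and $\kappa^2E/v=R^2/2$. So \eqref{params} implies the numerical hypotheses of Theorem~\ref{container}, and $\mathcal H$ is non-empty by Lemma~\ref{many}. Since $\log(e/\kappa)\leq3\log H\leq3D\log p$, the logarithm of the number of containers is
$$O(D^2\log D\cdot R^4\log p)\cdot pm/H^3\leq p^{9/8}m/H^3.$$

By Lemma~\ref{many}, a set spanning fewer than $E$ edges has fewer than $m/D$ vertices on one of the sides. Hence every container has at most $3m/D$ vertices on one of the sides, and we put this part of the container into $\cX(c,c',w)$. The copies of $A$ and $A'$ together form an independent set of $\mathcal H$, so the lemma follows.
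\end{proof}

\section{Labelling fibres of random type}\label{sec:rules}

In the reduction each fibre will receive a random type, and a subset in general position will give each fibre a label. The label of one fibre may depend on the types of all the others. In this section we show that such dependence is of little use once $B$ is large.

Let $\Omega$ be a finite set of \emph{types}, and suppose that for each cell $x$ we are given a function $\Phi_x:(\Omega\times[L])^q\to[0,1]$. If every fibre $W$ has a type $\omega_W\in\Omega$ and a label $\ell_W\in[L]$, we write
$$\Phi(\omega,\ell):=\frac1{|B|^q}\sum_{x\in B^q}\Phi_x\bigl((\omega_{W_j(x)},\ell_{W_j(x)})_{j\in[q]}\bigr).$$
A \emph{rule} $\chi$ consists of a function $\chi_W:\Omega\to[L]$ for each fibre $W$. It produces the labelling $\chi(\omega)$ in which $W$ has label $\chi_W(\omega_W)$. Let the types be independent and uniformly distributed, and let $\Phi^*$ be the maximum of $\Ex_\omega\Phi(\omega,\chi(\omega))$ over all rules.

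The proof of the next lemma uses the sampling technique developed for dense instances by Arora, Karger and Karpinski~\cite{akk} and by Goldreich, Goldwasser and Ron~\cite{ggr}.

\begin{lemma}\label{local}
Let $0<\eta\leq1/10$ and $\Gamma:=q|\Omega|L/\eta$, and suppose that $|B|\geq\Gamma^{5q}$. Then, with probability at least $99/100$, every labelling $\ell$ satisfies $\Phi(\omega,\ell)\leq\Phi^*+2\eta$.
\end{lemma}
\begin{proof}
The main step is to show that a small family of rules suffices.

\begin{claim}
There is a family of at most $\exp(\eta^2f/q)$ rules such that, for all $\omega$ and $\ell$, some rule $\chi$ in the family satisfies $\Phi(\omega,\chi(\omega))\geq\Phi(\omega,\ell)-\eta$.
\end{claim}

\noindent To prove the claim, fix $\omega$ and $\ell$, and set $\theta:=\Gamma^{-5}$. We relabel the directions $j=1,\dots,q$ in turn. Consider step $j$ and a fibre $W$ in direction $j$. For $(o,c)\in\Omega\times[L]$, let $y_W(o,c)$ be the average of $\Phi_x$ over $x\in W$ when $W$ is given type $o$ and label $c$, and all other fibres keep their types and current labels. This does not depend on any label in direction $j$. The current value of $\Phi$ is the average of $y_W(\omega_W,\ell_W)$ over the fibres in direction $j$.

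Select each fibre outside direction $j$ independently with probability $\theta$. The \emph{record} of step $j$ lists the selected fibres, with their types and current labels. Define $\widetilde y_W(o,c)$ by summing the same terms $\Phi_x$ over only those $x\in W$ whose other $q-1$ fibres are all selected, and dividing by $\theta^{q-1}|B|$. The function $\widetilde y_W$ is determined by the record. Distinct cells of $W$ share no other fibre, so $\widetilde y_W(o,c)$ is a sum of independent terms. It has mean $y_W(o,c)$ and variance at most $(\theta^{q-1}|B|)^{-1}\leq\Gamma^{-5}$.

Let $\chi_W(o)$ be the least $c$ which maximises $\widetilde y_W(o,c)$, and give $W$ the new label $\chi_W(\omega_W)$. Then
$$y_W(\omega_W,\ell_W)-y_W(\omega_W,\chi_W(\omega_W))\leq\sum_{c\in[L]}\bigl|\widetilde y_W(\omega_W,c)-y_W(\omega_W,c)\bigr|.$$
The right-hand side has expectation at most $L\Gamma^{-5/2}\leq\eta/(4q)$. By Markov's inequality, its average over $W$ exceeds $\eta/q$ with probability at most $1/4$. Also, more than $2\theta qf$ fibres are selected with probability at most $1/2$. So we can fix a selection of at most $2\theta qf$ fibres for which step $j$ decreases $\Phi$ by at most $\eta/q$.

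After $q$ steps we have a rule $\chi$ with $\Phi(\omega,\chi(\omega))\geq\Phi(\omega,\ell)-\eta$, and $\chi$ is determined by the $q$ records. Over all $\omega$ and $\ell$, the number of possible sequences of records is at most
$$\Bigl(\sum_{i\leq2\theta qf}\binom{qf}i(|\Omega|L)^i\Bigr)^q\leq\Bigl(\frac{e|\Omega|L}{2\theta}\Bigr)^{2\theta q^2f}\leq\exp(12\theta q^2f\log\Gamma)\leq\exp(\eta^2f/q).$$
In the last step we used $q^3/\eta^2\leq\Gamma^3$ and $\Gamma\geq20$. This proves the claim.

\smallskip

For a fixed rule $\chi$, changing one of the $qf$ types changes $\Phi(\omega,\chi(\omega))$ by at most $1/f$. By \eqref{mcd}, this quantity exceeds $\Phi^*+\eta$ with probability at most $\exp(-2\eta^2f/q)$. A union bound over the family in the claim shows that the conclusion of the lemma fails with probability at most $\exp(-\eta^2f/q)\leq\exp(-\Gamma^8)<1/100$.
\end{proof}

\section{Approximating the size of the largest subset in general position}\label{sec:approx}

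We now turn to the following problem.

\begin{framed}
\noindent\GP\newline
\textit{Input:} A finite set $P\subseteq\Z^2$.\newline
\textit{Question:} What is the size $\opt(P)$ of a largest subset of $P$ with no three points collinear?
\end{framed}

An algorithm has \emph{ratio} $\rho(n)$ if, given $n$ points, it returns a number between $\opt(P)/\rho(n)$ and $\opt(P)$. It need not exhibit a subset. We describe our reduction in Section~\ref{sec:red}, analyse it in Sections~\ref{sec:yes} and~\ref{sec:no}, and deduce the main theorem in Section~\ref{sec:hard}.

\subsection{The reduction}\label{sec:red}

Let $\Psi$ be a $q$-CSP instance with variable set $V$ and alphabet $[L]$, and write $\nu:=|V|$. Let $N\geq\size(\Psi)$ be an integer larger than a suitable absolute constant. Below, $o(1)$ denotes a quantity which tends to zero as $N\to\infty$, uniformly in $\Psi$ and $q$.

Set $D:=N^{3q}$ and $R:=D^{22}$. By the prime number theorem for arithmetic progressions there is a prime $p\equiv3\pmod4$ in $[R^{250},2R^{250}]$, and we find one by exhaustive search. Put $H:=p^{3q^2}$. Then \eqref{params} holds, and $L\leq D$. Let $\tau<1$ be the power of $1/2$ for which
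$$\tau_0:=\tau p^{1-q}\qquad\text{satisfies}\qquad p^{5/4}H^{-3}\leq\tau_0<2p^{5/4}H^{-3}.$$
The exponent $5/4$ lies between the exponent $9/8$ in Lemma~\ref{choice} and the exponent $3/2$ at which triples inside a class would start to matter. Finally, define $\tau_1:=L^{q-1}\tau_0$ and
\begin{equation}\label{Z}
Z:=\tau(\nu p)^{-q}|B|^q=\tau_0mf\nu^{-q}.
\end{equation}
Since $\tau_0m\geq p^{1/4}H^3$, we have $Z\geq fH^3$.

We make the following random choices, all independently.
\begin{enumerate}
\item Each fibre $W$ receives a uniformly random type $\omega_W=(v_W,w_W)\in V\times\F_p^3$.
\item Each cell $x$ is declared \emph{active} with probability $\tau$, and receives a uniformly random constraint $t_x$ of $\Psi$.
\end{enumerate}
We say that a cell $x$ \emph{fits} a tuple $\sigma\in[L]^q$ if $x$ is active, $t_x$ accepts $\sigma$, and
$$v_{W_j(x)}=v_j(t_x)\quad\text{and}\quad x_j\in K_{\sigma_j}(w_{W_j(x)})\qquad\text{for every }j\in[q].$$
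Let $P_0$ be the set of cells which fit at least one tuple. With $\phi$ as in Lemma~\ref{encode}, we obtain $P$ from $\phi(P_0)$ by deleting every point which lies in a collinear quadruple. The output is the pair $(P,Z)$.

No four points of $P$ are collinear. There are $H^{6q}=N^{O(q^4)}$ cells, so both $|P|$ and the running time are at most $N^{O(q^4)}$. (Simulating the uniform choices with fair coins changes all probabilities by $o(1)$.)

Given a labelling $\ell$ of the fibres, call a cell $x$ \emph{$\ell$-good} if it fits $(\ell_{W_1(x)},\dots,\ell_{W_q(x)})$. A fixed point of $B$ lies in $K_c(w)$ for exactly a proportion $1/p$ of all $w\in\F_p^3$, and distinct cells of a fibre share no other fibre. This gives the following observation.

\begin{obs}\label{indep}
Conditional on the type of a fibre $W$, the events $x\in P_0$ for $x\in W$ are independent, and each has probability at most $\tau(L/p)^{q-1}=\tau_1$.
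\end{obs}

\subsection{The satisfiable case}\label{sec:yes}

A satisfying assignment selects one class in each fibre, and Lemma~\ref{few} shows that few collinear triples remain.

\begin{lemma}\label{yes}
If $\val(\Psi)=1$, then $\opt(P)\geq Z/2$ with probability at least $9/10$.
\end{lemma}
\begin{proof}
Fix a satisfying assignment, and let $\ell_W$ be the value it gives to $v_W$. Each cell is $\ell$-good with probability exactly $\tau(\nu p)^{-q}$, so the expected number of $\ell$-good cells is $Z$. These events are independent for any two cells which share no fibre, so the variance is at most $q|B|Z$. As $Z\geq|B|H^3$, Chebyshev's inequality shows that there are at least $0.9Z$ such cells with probability $1-o(1)$.

By Lemma~\ref{encode}, three $\ell$-good cells with collinear images lie in a fibre $W$, where they form a collinear triple in $K_{\ell_W}(w_W)$. Conditional on the type of $W$, its cells are $\ell$-good independently, each with probability at most $\tau_0$. By Lemma~\ref{few} and \eqref{Z}, the expected number of such triples is
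$$O\bigl(qfH^{12}p^{-4}\tau_0^3\bigr)=O\bigl(q\nu^q\tau_0^2H^6p^{-3}\bigr)Z=O\bigl(q\nu^qp^{-1/2}\bigr)Z=o(Z).$$
Similarly, by Lemma~\ref{few} and Observation~\ref{indep}, the expected number of collinear quadruples in $\phi(P_0)$ is
$$O\bigl(qfH^{12}\tau_1^4\bigr)=O\bigl(q\nu^qL^{4q}p^{19/4}H^{-3}\bigr)Z=o(Z).$$
So with probability $1-o(1)$ there are at most $Z/20$ of each. Take the images of the $\ell$-good cells, discard those not in $P$, and delete one point from each remaining collinear triple. This leaves at least $0.9Z-4Z/20-Z/20\geq Z/2$ points in general position.
\end{proof}

\subsection{The case of small value}\label{sec:no}

Write $s:=\max\{\val(\Psi),1/N\}$. We first show that no labelling has many good cells. The random translations $w_W$ are needed here: they prevent a rule from favouring particular cells of a fibre.

\begin{lemma}\label{good}
With probability at least $19/20$, every labelling $\ell$ has at most $12q^qsZ$ cells which are $\ell$-good.
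\end{lemma}
\begin{proof}
Let $\Omega:=V\times\F_p^3$. Define $\Phi_x\bigl(((v_j,w_j),\sigma_j)_{j\in[q]}\bigr)$ to be zero unless $x_j\in K_{\sigma_j}(w_j)$ for every $j$. In that case, let it be the proportion of all constraints which have variable tuple $(v_1,\dots,v_q)$ and accept $\sigma$. For fixed $\omega$ and $\ell$, the number of $\ell$-good cells is then a sum of independent indicator variables with mean $\tau|B|^q\Phi(\omega,\ell)$.

\begin{claim}
$\Phi^*\leq(\nu p)^{-q}(q^qs+1/N)$.
\end{claim}

\noindent To see this, fix a rule $\chi$. For a fibre $W$, $v\in V$, $c\in[L]$ and $z\in B$, put
$$\mu_W(v,c):=\Prob_w[\chi_W(v,w)=c],\qquad g_W(v,c,z):=\Prob_w[\chi_W(v,w)=c\text{ and }z\in K_c(w)],$$
where $w\in\F_p^3$ is uniform. The fibres through a cell have independent types. So, with $x$ a uniform cell and $t$ a uniform constraint,
\begin{equation}\label{rulevalue}
\Ex_\omega\Phi(\omega,\chi(\omega))=\nu^{-q}\,\Ex_x\Ex_t\sum_{\sigma\text{ accepted by }t}\ \prod_{j=1}^qg_{W_j(x)}(v_j(t),\sigma_j,x_j).
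\end{equation}
As a function of $\pi_c(z)\in\F_p^3$, the quantity $g_W(v,c,z)$ is the normalised convolution of $1_Q$ with the indicator function of $\{w:\chi_W(v,w)=c\}$. Its mean is $\mu_W(v,c)/p$. By Fact~\ref{quadric}, the non-trivial normalised Fourier coefficients of $1_Q$ have modulus at most $p^{-2}$. Parseval's identity and the Cauchy--Schwarz inequality now give
$$\Ex_{z\in B}\bigl|g_W(v,c,z)-\mu_W(v,c)/p\bigr|\leq p^{-2}.$$
Both $g_W$ and $\mu_W/p$ take values in $[0,1/p]$, and $x_j$ is uniform given $W_j(x)$. Hence replacing the $q$ factors $g$ in \eqref{rulevalue} by $\mu/p$, one at a time, changes the right-hand side by at most $\nu^{-q}L^qqp^{-q-1}\leq(\nu p)^{-q}/N$. It remains to show that, for each cell $x$,
\begin{equation}\label{provers}
\Ex_t\sum_{\sigma\text{ accepted by }t}\ \prod_{j=1}^q\mu_{W_j(x)}(v_j(t),\sigma_j)\leq q^qs.
\end{equation}
Let each variable $v$ independently choose a uniform index $j\in[q]$, and then a value from the distribution $\mu_{W_j(x)}(v,\cdot)$. The variables of a constraint $t$ are distinct, so with probability $q^{-q}$ each $v_j(t)$ chooses the index $j$. The expected proportion of satisfied constraints is therefore at least $q^{-q}$ times the left-hand side of \eqref{provers}. It is also at most $\val(\Psi)\leq s$. This proves the claim.

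\smallskip

Now apply Lemma~\ref{local} with $\eta:=(\nu p)^{-q}/N$. Here $\Gamma\leq N^{q+4}p^{q+3}\leq p^{3q}$, so $|B|=p^{18q^2}\geq\Gamma^{5q}$, as required. With probability at least $99/100$, the types are such that every $\ell$ satisfies
$$\tau|B|^q\Phi(\omega,\ell)\leq(q^qs+3/N)Z\leq2q^qsZ.$$
Fix such types. By \eqref{chernoff}, the probability that some labelling has more than $12q^qsZ$ good cells is at most $L^{qf}2^{-12q^qsZ}$. This is $o(1)$, since $sZ\geq fH^3/N$.
\end{proof}

Next we show that every subset in general position consists, apart from a few cells, of good cells for a single labelling.

\begin{lemma}\label{no}
With probability at least $9/10$ we have $\opt(P)\leq20q^qsZ$.
\end{lemma}
\begin{proof}
Set $k:=18\tau_1m/D$. As $p^{1/8}\geq D$, we have $k\geq18p^{9/8}m/H^3$. Fix a fibre $W$ and condition on its type. Consider distinct $c,c'\in[L]$ and a set $X\in\cX(c,c',w_W)$, regarded as a subset of $W$. By Observation~\ref{indep} and \eqref{chernoff}, we have $|X\cap P_0|\geq k$ with probability at most $2^{-k}$. By Lemma~\ref{choice}, the probability that this happens for some $W,c,c',X$ is at most
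$$qfL^2\exp(p^{9/8}m/H^3)\,2^{-k}\leq qH^{6q}L^2\exp(-H^3)=o(1).$$
So with probability at least $9/10$ it never happens, and the conclusion of Lemma~\ref{good} also holds. Assume that this is the case.

Let $S\subseteq P_0$ be such that $\phi(S)$ is in general position. For each $x\in S$, choose a tuple $\sigma(x)$ which $x$ fits. For a fibre $W$ in direction $j$ and $c\in[L]$, put
$$S_{W,c}:=\{x_j:x\in S\cap W,\ \sigma_j(x)=c\}\subseteq K_c(w_W),$$
and let $\ell_W$ be a value of $c$ for which this set is largest. Suppose that $c\neq\ell_W$. By Lemma~\ref{encode}, the set $S_{W,c}\cup S_{W,\ell_W}$ has no collinear triple. By Lemma~\ref{choice}, one of its two parts lies in a member of $\cX(c,\ell_W,w_W)$, and so has at most $k$ elements. By the choice of $\ell_W$, it follows that $|S_{W,c}|\leq k$.

If $x\in S$ is not $\ell$-good, then $\sigma_j(x)\neq\ell_{W_j(x)}$ for some $j$. By \eqref{Z}, the number of such cells is at most
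$$qfLk=18qL^q\nu^qZ/D\leq18Z/N\leq5q^qsZ.$$
At most $12q^qsZ$ cells are $\ell$-good, so $|S|\leq20q^qsZ$.
\end{proof}

\subsection{Hardness of approximation}\label{sec:hard}

Combining Lemmas~\ref{yes} and~\ref{no} with Theorem~\ref{pcp} gives our main result.

\begin{thm}\label{main}
The following hold for \GP\ on $n$ points, even if no four of the points are collinear.
\begin{itemize}
\item[(i)] For every fixed $0<\eps<1$, no polynomial-time algorithm has ratio $2^{(\log n)^{1-\eps}}$, unless $\NP\subseteq\BPP$.
\item[(ii)] For some constant $C$, no polynomial-time algorithm has ratio $n^{1/(\log\log n)^C}$, unless $\NP\subseteq\mathsf{BPTIME}\bigl(n^{(\log\log n)^{O(1)}}\bigr)$.
\item[(iii)] If the Sliding Scale Conjecture holds then, for some constant $c>0$, no polynomial-time algorithm has ratio $n^c$, unless $\NP\subseteq\BPP$.
\end{itemize}
\end{thm}
\begin{proof}
Suppose that a \textsc{3-Sat} formula of large length $n_0$ has been converted into a $q$-CSP instance whose value is either $1$ or at most $s$, where $s\geq n_0^{-O(1)}$. Run the reduction with $N=n_0^{O(1)}$ chosen so that $N\geq1/s$, and apply an algorithm with ratio $\rho$ to $P$. With probability at least $9/10$, it returns at least $Z/(2\rho(|P|))$ if the formula is satisfiable, and at most $20q^qsZ$ if it is not. Thus we can decide \textsc{3-Sat} with bounded error in time $n_0^{O(q^4)}$, provided that
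\begin{equation}\label{gap}
40q^q\rho(|P|)<1/s.
\end{equation}

For (i), use Theorem~\ref{pcp}(a) with $\eps/2$ in place of $\eps$. Then $q$ is constant and $|P|\leq n_0^{O(1)}$. So $\rho(|P|)\leq2^{O((\log n_0)^{1-\eps})}=o(1/s)$, and \eqref{gap} holds.

For (ii), use Theorem~\ref{pcp}(b). Say $q\leq(\log\log n_0)^{C'}$, and let $C:=4C'+1$. Since $\log|P|=O((\log\log n_0)^{4C'}\log n_0)$, we have $\rho(|P|)\leq n_0^{O(1/\log\log n_0)}$. Also $q^q=n_0^{o(1)}$, whereas $1/s=n_0^{\Omega(1)}$. So \eqref{gap} holds again.

For (iii), we may take $q$ constant and $s=1/n_0$. Then $|P|\leq n_0^{C''}$ for some constant $C''$, and \eqref{gap} holds with $c:=1/(2C'')$.
\end{proof}

The same proof applies to randomised approximation algorithms with bounded error, since we can take the median of several runs.

\section{Conclusions and open problems}

We have seen that \GP\ is at least as hard to approximate as satisfiable constraint satisfaction problems of any fixed arity, up to a constant factor in the gap and a polynomial increase in size. In particular, it has no constant-factor or polylogarithmic approximation unless $\NP\subseteq\BPP$.

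Our reduction uses randomness both to place the variables and to thin out the classes. Can it be derandomised? We do not know whether every constant ratio can be excluded under the weaker assumption $\mathsf P\neq\NP$.

We obtain a polynomial lower bound only under the Sliding Scale Conjecture. For \textsc{Independent Set}, polynomial hardness follows from proof systems with logarithmically many queries, but our construction is too large when $q$ grows so quickly. It would be interesting to exclude a ratio $n^c$ assuming only that $\NP\not\subseteq\BPP$. In the other direction, is there an algorithm with ratio $n^{1/2-c}$ for some $c>0$?

Finally, one can ask to partition a point set into as few subsets in general position as possible. Lemma~\ref{yes} provides one large subset, but not a cover of $P$ by few such subsets, so our argument does not apply directly. Is this colouring problem also hard to approximate within an almost polynomial factor?

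\end{document}
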